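\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\setlist[enumerate,1]{label={\normalfont(\arabic*)}}
\setlist[enumerate,2]{label={\normalfont(\alph*)}}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\gal}{\mathcal G}
\newcommand{\rC}{\mathrm C}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\tp}{{}^{\top}\!}
\DeclareMathOperator{\irr}{Irr}

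\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Jordan Decomposition via a Fiber Product]
{A short proof of the unique Galois-equivariant Jordan decomposition for
connected centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schaeffer Fry, Taylor, and Vinroot extended the Digne--Michel Jordan
decomposition, with its uniqueness and Galois equivariance, to all Lusztig
series whose semisimple label has a centralizer with no nontrivial rational
component. We give a short proof from the same results on groups with connected
center. A single fiber product shows both that the decomposition is well defined
and that it is compatible with every isotypy. Lusztig's multiplicity freeness
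theorem is not needed.

2020 {\it AMS Subject Classification:} 20C33
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's Jordan decomposition \cite{Lu84,Lu88} labels the irreducible
characters of a finite reductive group $G=\bG^F$ by semisimple elements $s$ of
the dual group $G^*$ and unipotent characters of $\rC_{G^*}(s)$. To read
character fields from these labels, one needs a labeling that respects the
action of $\gal=\mathrm{Gal}(\QQ^{\mathrm{ab}}/\QQ)$. When $\rZ(\bG)$ is
connected, Digne and Michel \cite{DM90} singled out one labeling by a list of
axioms, and Srinivasan and Vinroot \cite{SV15,SV20} proved that it is
$\gal$-equivariant. Schaeffer Fry, Taylor, and Vinroot \cite{STV} then replaced
the hypothesis on the center by a hypothesis on $s$. Disconnected centralizers
have since been studied for $p\geqslant5$ by Arote and Mishra \cite{AM26}, whose
bijections depend on a pinning. The purpose of this paper is to give a simpler
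proof of the main theorem of \cite{STV}.

\begin{theorem}\label{thm:main}
Let $(\bG,F)$ run over the finite reductive groups, and let $s$ run over the
semisimple elements of $G^*$ with
$\rC_{G^*}(s)\leqslant\rC^\circ_{\bG^*}(s)$, that is, with
$(\rC_{\bG^*}(s)/\rC^\circ_{\bG^*}(s))^{F^*}=1$. Exactly one family of
bijections $J_s\colon\cE(G,s)\to\cE(\rC_{G^*}(s),1)$ has properties (1)--(7) of
Theorem~\ref{thm:unique}. This family satisfies
\begin{equation}\label{eq:galois}
J_{s^\sigma}(\chi^\sigma)=J_s(\chi)^\sigma
\qquad\text{for all }\chi\in\cE(G,s)\text{ and }\sigma\in\gal.
\end{equation}
\end{theorem}

As in \cite{STV}, the map $J_s$ is obtained by descent along a regular
embedding. The difficulty is to show that it does not depend on the embedding
and that it commutes with arbitrary isotypies. The proof in \cite{STV} uses an
extension of Lusztig's multiplicity freeness theorem, which rests on a hard
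counting argument for spin groups. It also uses a formula for twisted induction
along isotypies with disconnected kernel, a strengthening of one of the
Digne--Michel axioms, Asai's lemma on pairs of regular embeddings, and a lifting
of isotypies to regular embeddings.

We replace all of these by one observation. Let $\bG\to\bG_1$ be a regular
embedding and $\bG\to\bG_2$ any isotypy to a group with connected center. Then
$\bG$ embeds regularly in the fiber product of $\bG_1$ and $\bG_2$ over the
adjoint group, and both projections from the fiber product are surjective with
kernel a central torus. The original Digne--Michel axioms apply to such maps, so
they compare $\bG_1$ with $\bG_2$ directly (Proposition~\ref{prop:key}).

Fiber products are a familiar way to compare $z$-extensions, see \cite{Ko84}.
The closest constructions in the present setting are Asai's lemma
\cite[Thm.~1.19]{Ta19}, in which the comparison maps point the other way, and
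the auxiliary group $\bG\times\rZ(\bG')$ in the proof of \cite[Thm.~6.2]{STV}.
The routine descent of the remaining properties follows \cite{STV}, but no
result of that paper is used. Like \cite{STV}, we quote the case of connected
center (Theorem~\ref{thm:DM}). Remark~\ref{rem:E8} records a caveat about the
wording of that theorem in type $E_8$, on which our argument does not depend.

\subsection{Notation}
We write $\Ad_g$ for conjugation by $g$, and $\tp\phi(\chi)=\chi\circ\phi$ for
the pullback of a class function along a homomorphism $\phi$. Algebraic groups
are set in bold type and their groups of rational points in italics. If $s$ has
order $n$ and $\sigma\in\gal$ raises $n$th roots of unity to the power $k$, then
$s^\sigma=s^k$. This element has the same centralizer as $s$.

\section{The Axioms for the Jordan Decomposition}\label{sec:axioms}

Fix a power $q$ of a prime $p$. A \emph{finite reductive group} is a connected
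reductive group $\bG$ over $\overline{\FF}_p$ with the Frobenius endomorphism of
an $\FF_q$-structure. All these endomorphisms are called $F$, or $F^*$ on dual
groups, and a map commuting with them is called \emph{equivariant}. We put
$\eps_\bG=(-1)^{\FF_q\text{-rank of }\bG}$, and we write
$\overline R_\bL^\bG=\eps_\bG\eps_\bL R_\bL^\bG$ for signed twisted induction.

A \emph{duality} $\cD$ consists of finite reductive groups $(\bG,F)$ and
$(\bG^*,F^*)$ and a \emph{witness} $(\bT_0,\bT_0^*,\delta_0)$. Here $\bT_0$ and
$\bT_0^*$ are stable maximal tori, and
$\delta_0\colon X(\bT_0)\to\check X(\bT_0^*)$ is an isomorphism from the root
datum of $\bG$ to the dual of that of $\bG^*$ such that
$\check X(F^*)\circ\delta_0=\delta_0\circ X(F)$. Decorations on $\cD$ pass to
its constituents. Stable Levi subgroups, including maximal tori, are \emph{dual}
when a $(\bG\times\bG^*)$-conjugate of the witness puts them in duality. Products
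carry the product witness. With the usual choices of roots of unity fixed, each
$z\in\rZ(G^*)=\rZ(\bG^*)^{F^*}$ gives a linear character $\hat z$ of $G$, and the
rational Lusztig series satisfy $\cE(G,s)\otimes\hat z=\cE(G,sz)$. Let
$\cS_\cD$ be the set of semisimple $s\in G^*$ with
$\rC_{G^*}(s)\leqslant\rC^\circ_{\bG^*}(s)$.

An \emph{isotypy} is a homomorphism $\phi\colon\bG\to\bG'$ of connected
reductive groups whose kernel is central and whose image contains $\bG'_\der$.
Kernels are group-theoretic throughout, and separability is not assumed. We have
\begin{equation}\label{eq:center}
\bG'=\phi(\bG)\rZ^\circ(\bG')
\qquad\text{and}\qquad
\phi^{-1}(\rZ(\bG'))=\rZ(\bG).
\end{equation}
The first equality is clear and gives $\phi(\rZ(\bG))\leqslant\rZ(\bG')$. If
$\phi(g)$ is central, then the commutators $[g,x]$, for $x\in\bG$, form a
connected subset of the finite group $\rZ(\bG)\cap\bG_\der$, so $g$ is central.

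Given dualities $\cD$ and $\cD'$, isotypies $\phi\colon\bG\to\bG'$ and
$\phi^*\colon\bG'^*\to\bG^*$ are \emph{dual} if
\begin{equation}\label{eq:dual}
\check X(\phi^*\circ\Ad_{g^*})\circ\delta_0'=\delta_0\circ X(\phi\circ\Ad_g)
\end{equation}
for some $g\in\bG$ and $g^*\in\bG'^*$ with $\phi({}^g\bT_0)\leqslant\bT_0'$ and
$\phi^*({}^{g^*}\bT_0'^*)\leqslant\bT_0^*$. A \emph{morphism}
$\phi\colon\cD\to\cD'$ is a pair $(\phi,\phi^*)$ of dual equivariant isotypies.

\begin{theorem}\label{thm:unique}
There is a unique family of bijections
$J_s=J_s^\bG\colon\cE(G,s)\to\cE(\rC_{G^*}(s),1)$, indexed by the dualities
$\cD$ and the elements $s\in\cS_\cD$, with the following properties. Here
$\bC=\rC^\circ_{\bG^*}(s)$ and $\chi\in\cE(G,s)$, and all maps are extended
linearly.
\begin{enumerate}
\item For dual maximal tori $\bT$ and $\bT^*$ with $\bT^*\leqslant\bC$,
\[
\langle\chi,R_\bT^\bG(\hat s)\rangle
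=\eps_\bG\eps_\bC\langle J_s(\chi),R_{\bT^*}^\bC(1)\rangle.
\]
\item Let $s=1$, and let $d$ be the order of $F$ on the Dynkin diagram.
\begin{enumerate}
\item The eigenvalues of $F^d$ attached to $\chi$ and those of $F^{*d}$ attached
to $J_1(\chi)$ agree up to integer powers of $q^{d/2}$.
\item For $\chi$ in the principal series, $\chi$ and $J_1(\chi)$ give the same
character of the Hecke algebra.
\end{enumerate}
\item For $z\in\rZ(G^*)$ we have $J_{sz}(\chi\otimes\hat z)=J_s(\chi)$.
\item For dual Levi subgroups $\bL$ and $\bL^*$ with $\bC\leqslant\bL^*$, we have
$J_s^\bL=J_s^\bG\circ\overline R_\bL^\bG$.
\item Let $\bG$ be semisimple and $F$-simple of type $E_8$, and let $\bC$ have
type $E_7.A_1$, $E_6.A_2$, or ${}^2E_6.{}^2A_2$. Let $\bL$ and $\bL^*$ be dual
Levi subgroups of type $E_7$, $E_6$, or $E_6$, respectively, with
$s\in\rZ(\bL^*)$. Then
$J_s^\bG\circ\overline R_\bL^\bG=\overline R_{\bL^*}^\bC\circ J_s^\bL$ on the
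cuspidal part of $\ZZ\cE(L,s)$.
\item Let $\varphi\colon\cD\to\cD_1$ be a morphism, and let $s_1\in G_1^*$ be
semisimple with $\varphi^*(s_1)=s$. Then $\tp\varphi$ maps $\cE(G_1,s_1)$ to
$\cE(G,s)$, and $J_{s_1}=\tp\varphi^*\circ J_s\circ\tp\varphi$.
\item If $\bG=\prod_i\bG_i$ is a direct product of $F$-stable subgroups and
$s=(s_i)$, then $J_s^\bG=\prod_iJ_{s_i}^{\bG_i}$.
\end{enumerate}
\end{theorem}

Let $(6^\circ)$ denote the special case of (6) in which $\varphi$ is surjective
and its kernel is a central torus. If $\rZ(\bG)$ is connected, then so are the
centers of its Levi subgroups and the centralizers of semisimple elements of
$\bG^*$. The known result for such groups is the following.

\begin{theorem}[Digne--Michel, Srinivasan--Vinroot]\label{thm:DM}
On the dualities with $\rZ(\bG)$ connected, there is a unique family of
bijections satisfying (1)--(5), $(6^\circ)$, and (7). It satisfies
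\eqref{eq:galois}.
\end{theorem}

The first assertion is \cite[Thm.~7.1]{DM90}, in the form given in
\cite[Thm.~3.1]{SV15} and \cite[Thm.~4.1]{SV20}. The second is the main theorem
of \cite{SV20}.

Our wording of Theorem~\ref{thm:unique} differs from \cite[Thm.~2.1]{STV} in
three harmless ways. First, we display the signs in (4) and (5), which are forced
by (1) on comparing degrees. Second, we fix $q$. An equivariant isotypy between
groups over different fields is trivial, as the eigenvalues of Frobenius on
character lattices show. It is then a map between tori, for which (6) is
automatic. Third, \cite{STV} states (2a) for the least $d'$ such that $F^{d'}$ is
split. As $d$ divides $d'$, our condition implies theirs. Conversely, $d=d'$ for
adjoint groups, so their condition implies ours by (6) for the adjoint quotient
and fact (U) below.

\section{Isotypies and Lusztig Series}\label{sec:isotypies}

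We begin with the standard facts that we use. By the isogeny theorem
\cite[\S5]{St99}, \cite[Thm.~3.8]{Ta19}, isotypies respecting given maximal tori
correspond, up to conjugation by the torus, to $p$-morphisms of root data. The
transpose of a $p$-morphism is again one. Also, the maps $X(\phi\circ\Ad_g)$ in
\eqref{eq:dual} form one orbit under the Weyl group. Hence:
\begin{itemize}
\item[(D)] Every isotypy $\phi$ has a dual, not necessarily equivariant, which is
unique up to inner automorphisms of $\bG^*$. The composite $\phi^*\psi^*$ is dual
to $\psi\phi$, and $F^*$ is dual to $F$.
\end{itemize}

Given $\cD$, any equivariant isotypy $\phi\colon\bG\to\bG'$ can be completed to a
morphism $\cD\to\cD'$. Indeed, choose $\cD'$ with
$\bT_0'=\phi(\bT_0)\rZ^\circ(\bG')$, and choose $\phi^*$ satisfying
\eqref{eq:dual} with $g=g^*=1$. Then $F^*\phi^*$ and $\phi^*F^*$ agree on
$\bT_0'^*$, so they differ by conjugation by an element of $\bT_0^*$. By the
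Lang--Steinberg theorem in $\bT_0^*$, we can adjust $\phi^*$ to make them equal.

A morphism $\iota\colon\cD\to\wt\cD$ obtained in this way is a \emph{regular
embedding} if $\iota$ is a closed immersion and $\rZ(\wt\bG)$ is connected. Every
$\cD$ has one \cite[Lem.~1.7.3]{GM20}. Regarding $\bG$ as a subgroup of $\wt\bG$,
we have the following, see \cite[\S\S2, 9--11]{Bo06}.
\begin{itemize}
\item[(R1)] The map $\iota^*$ is surjective and its kernel $\bK$ is a central
torus, so $\iota^*(\wt G^*)=G^*$. The map $z\mapsto\hat z$ is an isomorphism
$K\to\irr(\wt G/G)$.
\item[(R2)] If $\bL$ and $\bL^*$ are dual Levi subgroups, then so are
$\wt\bL=\bL\rZ(\wt\bG)$ and $\wt\bL^*=(\iota^*)^{-1}(\bL^*)$, and $\iota$
restricts to a regular embedding of $\bL$ in $\wt\bL$. We have
$\tp\iota\circ R_{\wt\bL}^{\wt\bG}=R_\bL^\bG\circ\tp\iota$. For
$z\in\rZ(\wt L^*)$, the character $\hat z$ restricts to $\widehat{\iota^*(z)}$ on
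$L$.
\item[(R3)] The series $\cE(G,\iota^*(\tilde s))$ consists of the irreducible
constituents of the restrictions of the characters in $\cE(\wt G,\tilde s)$
\cite[Prop.~11.7]{Bo06}.
\end{itemize}

Finally, an equivariant isotypy identifies the varieties of Borel subgroups, up
to a purely inseparable map, compatibly with Frobenius and relative position. It
thus identifies the cohomology of the Deligne--Lusztig varieties, and the Hecke
algebras with their standard bases. This gives the following, see
\cite[Prop.~7.10]{DL76} and \cite[Prop.~11.3.8]{DM20}.
\begin{itemize}
\item[(U)] For an equivariant isotypy $\phi\colon\bG\to\bG'$, the map $\tp\phi$
is a bijection $\cE(G',1)\to\cE(G,1)$. It sends $R_{\bT'}^{\bG'}(1)$ to
$R_{\phi^{-1}(\bT')}^\bG(1)$, and it preserves the eigenvalues of $F^d$ and the
Hecke algebra characters attached to unipotent characters.
\end{itemize}

Our first lemma lets us dualize a commutative triangle exactly.

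\begin{lemma}\label{lem:triangle}
Let $\kappa\colon\cD\to\cD'$ and $\alpha\colon\cD\to\cD''$ be morphisms, and let
$\pi\colon\bG'\to\bG''$ be an equivariant isotypy with $\pi\kappa=\alpha$. Then
$\pi$ has an equivariant dual $\pi^*$ with $\kappa^*\pi^*=\alpha^*$.
\end{lemma}

\begin{proof}
Take any dual $\pi^*$. By (D), the maps $\kappa^*\pi^*$ and $\alpha^*$ differ by
an inner automorphism of $\bG^*$. By \eqref{eq:center}, this automorphism is
induced by an element of $\kappa^*(\bG'^*)$, so we may adjust $\pi^*$ to have
$\kappa^*\pi^*=\alpha^*$. By (D) again, $F^*\pi^*=\Ad_x\pi^*F^*$ for some
$x\in\bG'^*$. Composing with $\kappa^*$ gives
$\alpha^*F^*=\Ad_{\kappa^*(x)}\alpha^*F^*$, so $\kappa^*(x)$ centralizes the image
of $\alpha^*$. By \eqref{eq:center}, first $\kappa^*(x)$ and then $x$ is central.
Thus $\pi^*$ is equivariant.
\end{proof}

\begin{lemma}\label{lem:centralizer}
Let $\phi\colon\cD\to\cD'$ be a morphism, and let $s'\in G'^*$ be semisimple with
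$s=\phi^*(s')\in\cS_\cD$. Put $\bC=\rC^\circ_{\bG^*}(s)$ and
$\bC'=\rC^\circ_{\bG'^*}(s')$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item We have $(\phi^*)^{-1}(\bC)=\bC'$, and $\phi^*$ restricts to an isotypy
$\bC'\to\bC$.
\item If $x\in G'^*$ and ${}^xs'\in s'\ker\phi^*$, then $x\in\bC'$. In particular
$s'\in\cS_{\cD'}$.
\item The map $\tp\phi^*$ is a bijection
$\cE(\rC_{G^*}(s),1)\to\cE(\rC_{G'^*}(s'),1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal torus of $\bG'^*$ containing $s'$. The map $\phi^*$ matches its
root subgroups with those of the corresponding torus of $\bG^*$, and it is
bijective on each of them. So $s'$ centralizes a root subgroup exactly when $s$
centralizes its image. A connected centralizer is generated by the torus and the
root subgroups so centralized, whence $\bC=\phi^*(\bC')\rZ^\circ(\bG^*)$. As
$\rZ(\bG'^*)\leqslant\bC'$, (i) follows from \eqref{eq:center}. In (ii) we have
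$\phi^*(x)\in\rC_{G^*}(s)\leqslant\bC$, so $x\in\bC'$ by (i). Now (iii) is (U) for
the isotypy $\bC'\to\bC$.
\end{proof}

The next lemma is contained in \cite[Prop.~5.1]{Lu88}, but under our hypothesis
Frobenius reciprocity suffices to prove it.

\begin{lemma}\label{lem:restriction}
Let $\iota\colon\cD\to\wt\cD$ be a regular embedding, and let
$\tilde s\in\wt G^*$ satisfy $s=\iota^*(\tilde s)\in\cS_\cD$. Then $\tp\iota$ is
a bijection $\cE(\wt G,\tilde s)\to\cE(G,s)$.
\end{lemma}

\begin{proof}
For $\chi,\psi\in\cE(\wt G,\tilde s)$, Frobenius reciprocity and (R1) give
\[
\langle\tp\iota(\chi),\tp\iota(\psi)\rangle
=\sum_{z\in K}\langle\chi\otimes\hat z,\psi\rangle.
\]
If the term for $z$ is nonzero, then $\tilde sz={}^x\tilde s$ for some
$x\in\wt G^*$. By Lemma~\ref{lem:centralizer}(ii), $x$ centralizes $\tilde s$, so
$z=1$. The sum is therefore $\langle\chi,\psi\rangle$. Hence the restrictions are
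irreducible and distinct, and by (R3) they exhaust $\cE(G,s)$.
\end{proof}

\section{Construction and Unicity of the Jordan Decomposition}\label{sec:proof}

In this section, $j=(j_s)$ is any family of bijections, on the dualities with
connected center, that satisfies (1)--(5), $(6^\circ)$, and (7).

Let $s\in\cS_\cD$. A \emph{lift} of $s$ is a pair $(\alpha,s')$, where
$\alpha\colon\cD\to\cD'$ is a morphism with $\rZ(\bG')$ connected and
$s'\in G'^*$ is semisimple with $\alpha^*(s')=s$. We call the lift \emph{regular}
if $\alpha$ is a regular embedding. Regular lifts exist by (R1). The following
proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
For every lift $(\alpha,s')$ of $s$, the map $\tp\alpha$ is a bijection
$\cE(G',s')\to\cE(G,s)$. There is a single bijection
$J_s\colon\cE(G,s)\to\cE(\rC_{G^*}(s),1)$ such that, for every lift,
\begin{equation}\label{eq:def}
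j_{s'}=\tp\alpha^*\circ J_s\circ\tp\alpha.
\end{equation}
\end{proposition}

\begin{proof}
Whenever the first assertion holds for a lift, \eqref{eq:def} defines a bijection
$J(\alpha,s')$, by Lemma~\ref{lem:centralizer}(iii). By
Lemma~\ref{lem:restriction}, this applies to regular lifts. So let
$(\alpha_1,s_1)$ be a regular lift and $(\alpha_2,s_2)$ an arbitrary lift, with
targets $\cD_1$ and $\cD_2$. We must show that $\tp\alpha_2$ is a bijection and
that $J(\alpha_1,s_1)=J(\alpha_2,s_2)$.

Put
\[
\kappa=(\alpha_1,\alpha_2)\colon\bG\to\bG_1\times\bG_2,\qquad
\bZ=\rZ(\bG_1)\times\rZ(\bG_2),\qquad
\bH=\kappa(\bG)\bZ.
\]
As $\bZ$ is a central torus, $\bH$ is a closed $F$-stable connected reductive
subgroup of $\bG_1\times\bG_2$. With $\pi_1$ and $\pi_2$ the projections, we have
a commutative diagram
\begin{center}
\begin{tikzcd}[sep=1cm]
& \bG \arrow[dl,"\alpha_1"'] \arrow[d,"\kappa"] \arrow[dr,"\alpha_2"] & \\
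\bG_1 & \bH \arrow[l,"\pi_1"] \arrow[r,"\pi_2"'] & \bG_2.
\end{tikzcd}
\end{center}
By \eqref{eq:center}, each $\pi_i$ is surjective, so $\rZ(\bH)=\bZ$. Suppose that
$\kappa(g)z$, with $z\in\bZ$, has a central coordinate. Then $g\in\rZ(\bG)$ by
\eqref{eq:center}, so both coordinates are central. Therefore
\[
\ker\pi_1=1\times\rZ(\bG_2)\qquad\text{and}\qquad\ker\pi_2=\rZ(\bG_1)\times1
\]
are central tori. Moreover, $\kappa$ is a closed immersion because $\alpha_1$ is
one, and its image contains $\bH_\der$. We complete $\kappa$ to a regular
embedding of $\cD$. By Lemma~\ref{lem:triangle}, there are equivariant duals
$\pi_i^*$ with $\kappa^*\pi_i^*=\alpha_i^*$. Setting $t_i=\pi_i^*(s_i)$, we obtain
two regular lifts $(\kappa,t_1)$ and $(\kappa,t_2)$ of $s$.

Property $(6^\circ)$ for $\pi_i$ says that
\[
j_{s_i}=\tp\pi_i^*\circ j_{t_i}\circ\tp\pi_i .
\]
The other three maps here are bijections, so
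$\tp\pi_i\colon\cE(G_i,s_i)\to\cE(H,t_i)$ is a bijection. Hence
$\tp\alpha_i=\tp\kappa\circ\tp\pi_i$ is a bijection onto $\cE(G,s)$. Substituting
$j_{t_i}=\tp\kappa^*\circ J(\kappa,t_i)\circ\tp\kappa$ in the display shows that
$J(\alpha_i,s_i)=J(\kappa,t_i)$.

Finally, $t_2=t_1z$ with $z\in(\ker\kappa^*)^{F^*}$. If $\psi\in\cE(H,t_1)$, then
$\psi\otimes\hat z\in\cE(H,t_2)$ has the same restriction to $G$ as $\psi$, by
(R1). Also $j_{t_2}(\psi\otimes\hat z)=j_{t_1}(\psi)$ by (3). Thus
$J(\kappa,t_1)=J(\kappa,t_2)$.
\end{proof}

\begin{theorem}\label{thm:extend}
The family $j$ has exactly one extension to a family, on all dualities, that
satisfies (1)--(7). If $j$ satisfies \eqref{eq:galois}, then so does the
extension.
\end{theorem}

\begin{proof}
By (6), any such extension satisfies \eqref{eq:def}, so it is the family
$J=(J_s)$ of Proposition~\ref{prop:key}. Taking the identity as a lift shows that
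$J$ does extend $j$. It remains to check the properties of $J$.

(6). We have $s_1\in\cS_{\cD_1}$ by Lemma~\ref{lem:centralizer}. If $(\alpha,s')$
is a lift of $s_1$, then $(\alpha\varphi,s')$ is a lift of $s$. Applying
Proposition~\ref{prop:key} to both, we find that $\tp\varphi$ is a bijection
$\cE(G_1,s_1)\to\cE(G,s)$ and that
\[
\tp\alpha^*\circ J_{s_1}\circ\tp\alpha
=j_{s'}
=\tp\alpha^*\circ(\tp\varphi^*\circ J_s\circ\tp\varphi)\circ\tp\alpha .
\]
Now cancel the bijections $\tp\alpha^*$ and $\tp\alpha$.

(5). A semisimple group whose factors have type $E_8$ has trivial center, so its
Levi subgroups have connected center. Thus (5) is a statement about $j$ alone.

(7). The element $s$ lies in $\cS_\cD$ exactly when each $s_i$ satisfies the same
condition. A product of lifts of the $s_i$ is a lift of $s$, so (7) for $j$ gives
(7) for $J$.

For the other properties, fix a regular lift $(\iota,\tilde s)$ of $s$, and put
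$\wt\bC=\rC_{\wt\bG^*}(\tilde s)=(\iota^*)^{-1}(\bC)$. For $\chi\in\cE(G,s)$, let
$\tilde\chi$ be its unique extension in $\cE(\wt G,\tilde s)$. Then
\begin{equation}\label{eq:descent}
\tp\iota^*(J_s(\chi))=j_{\tilde s}(\tilde\chi),
\end{equation}
and $\tp\iota^*$ is injective. Passing from $\bG$, $\bL$, or $\bC$ to $\wt\bG$,
$\wt\bL$, or $\wt\bC$ multiplies the sign $\eps$ by $\eps_\bK$, so products of two
such signs are unchanged.

(1). By (R2), $R_\bT^\bG(\hat s)$ is the restriction of
$R_{\wt\bT}^{\wt\bG}(\hat{\tilde s})\in\ZZ\cE(\wt G,\tilde s)$. By (U),
$\tp\iota^*$ sends $R_{\bT^*}^\bC(1)$ to $R_{\wt\bT^*}^{\wt\bC}(1)$. Both
$\tp\iota$ and $\tp\iota^*$ are isometries on the series concerned. So each side
of (1) for $\chi$ equals the corresponding side for $\tilde\chi$.

(2). Take $\tilde s=1$. By (U) and \eqref{eq:descent}, the characters $\chi$ and
$\tilde\chi$ have the same eigenvalues and Hecke algebra character, and so do
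$J_1(\chi)$ and $j_1(\tilde\chi)$. The integer $d$ and the identification of the
Hecke algebras of a group and its dual depend only on the Weyl group with its
$F$-action. So (2) for $j$ gives (2) for $J$.

(3). Choose a preimage $\tilde z\in\wt G^*$ of $z$. It is central by
\eqref{eq:center}. Then $(\iota,\tilde s\tilde z)$ is a lift of $sz$, and
$\tilde\chi\otimes\hat{\tilde z}\in\cE(\wt G,\tilde s\tilde z)$ extends
$\chi\otimes\hat z$ by (R2). Apply \eqref{eq:descent} and (3) for $j$.

(4). Since $\rC_{G^*}(s)\leqslant\bC\leqslant\bL^*$, we have
$\rC^\circ_{\bL^*}(s)=\bC$ and $\rC_{L^*}(s)=\rC_{G^*}(s)$, so $J_s^\bL$ is
defined. By (R2), our lift restricts to a regular lift for $\bL$, and
$\wt\bC\leqslant\wt\bL^*$. Let $\lambda\in\cE(L,s)$. Then
$\overline R_{\wt\bL}^{\wt\bG}(\tilde\lambda)\in\cE(\wt G,\tilde s)$ by (4) for
$j$, and it restricts to $\overline R_\bL^\bG(\lambda)$ by (R2). Hence
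\[
\tp\iota^*\bigl(J_s^\bG(\overline R_\bL^\bG(\lambda))\bigr)
=j_{\tilde s}^{\wt\bG}\bigl(\overline R_{\wt\bL}^{\wt\bG}(\tilde\lambda)\bigr)
=j_{\tilde s}^{\wt\bL}(\tilde\lambda)
=\tp\iota^*\bigl(J_s^\bL(\lambda)\bigr).
\]

Lastly, suppose that $j$ satisfies \eqref{eq:galois}, and let $\sigma\in\gal$.
Then $(\iota,\tilde s^\sigma)$ is a lift of $s^\sigma$, and
$\tilde\chi^\sigma\in\cE(\wt G,\tilde s^\sigma)$ extends $\chi^\sigma$. As
pullback commutes with $\sigma$,
\[
\tp\iota^*\bigl(J_{s^\sigma}(\chi^\sigma)\bigr)
=j_{\tilde s^\sigma}(\tilde\chi^\sigma)
=j_{\tilde s}(\tilde\chi)^\sigma
=\tp\iota^*\bigl(J_s(\chi)^\sigma\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:unique}]
Let $j$ be the family of Theorem~\ref{thm:DM}. By Theorem~\ref{thm:extend}, it
extends to a family $J$ satisfying (1)--(7) and \eqref{eq:galois}. Any family
satisfying (1)--(7) restricts to $j$ on groups with connected center, by
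Theorem~\ref{thm:DM}. It therefore equals $J$, by Theorem~\ref{thm:extend}.
\end{proof}

\begin{remark}\label{rem:E8}
By Theorem~\ref{thm:extend}, uniqueness in Theorem~\ref{thm:unique} is equivalent
to uniqueness in Theorem~\ref{thm:DM}, which we have quoted and not reproved. One
point in its usual wording needs care. Let $\bG$ have type $E_8$ and $\bC$ type
$E_7.A_1$. The principal series characters $\phi_{512,11}$ and $\phi_{512,12}$ of
the $E_7$ factor have equal multiplicities in every Deligne--Lusztig character,
and (2b) does not apply because $s\neq1$. If the cuspidal part in (5) is read as
only the span of the cuspidal irreducible characters, then exchanging these two
characters in every such factor respects all the axioms. So in
Theorem~\ref{thm:DM}, in \cite{STV}, and here, either (5) must be understood to
cover their difference as well, or uniqueness must be understood up to such
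exchanges. Theorem~\ref{thm:extend} holds under either reading, since its proof
uses only that (5) concerns groups with connected center.
\end{remark}

\end{document}
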